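\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\def\oo#1{\mathrel{{}_{(#1)}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gc}{gc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Representations of quadratic conformal superalgebras]
{Faithful representations of quadratic Lie conformal superalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov, Kozlov, and Panasenko proved that the quadratic Lie conformal
superalgebra of a finite-dimensional special Gelfand--Dorfman superalgebra
has a finite faithful representation. We give a short proof of this theorem.
After a variable $x$ with $x'=1$ is adjoined to any differential Poisson
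envelope, the required module is a subquotient of the regular one, and the
verification consists of three applications of the product rules.
We also shorten the proof of their companion theorem, which says that the
commutator Gelfand--Dorfman superalgebra of a Novikov superalgebra is special.
\end{abstract}

\maketitle

\section{Introduction}

Novikov algebras originate in the theory of Hamiltonian operators \cite{GD79}
and of Poisson brackets of hydrodynamic type \cite{BN85}. The first of these
papers also considers Novikov algebras that carry a compatible Lie bracket,
now called Gelfand--Dorfman algebras, or GD-algebras. A Poisson algebra with
a derivation $d$ is a GD-algebra under the product $a\circ b=ad(b)$ and the
Poisson bracket \cite{Xu2000}. Subalgebras of such GD-algebras are called
special \cite{KSO2019}.

Every GD-superalgebra $V$ determines a Lie conformal superalgebra $L(V)$ in
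the sense of \cite{Kac1998}, and the algebras arising in this way are exactly
the quadratic ones \cite{Xu2000}. They are a natural test case for the
conformal Ado problem, which asks whether a finite torsion-free Lie conformal
(super)algebra must have a finite faithful representation (FFR). In the
non-graded case the answer is positive for solvable algebras \cite{Kol11} and,
more generally, for algebras with a Levi decomposition \cite{Kol2016}.

Kolesnikov, Kozlov, and Panasenko \cite{KKP} proved that $L(V)$ has an FFR
whenever $V$ is finite-dimensional and special. They also proved that a
Novikov superalgebra with its supercommutator is a special GD-superalgebra
(see also \cite{KP}). Later work deals with the variety of special
GD-algebras \cite{KS} and with associative conformal envelopes of the
corresponding algebras $L(V)$ \cite{Kozlov}.

The proof of the representation theorem in \cite{KKP} has two stages.
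First, a Poisson conformal superalgebra is built, and its regular
representation is twisted by a cocycle, following \cite{Kol11,Kol2020}.
Second, a finite subquotient is extracted from the universal differential
Poisson envelope of $V$. This uses the weight grading of the envelope and a
super version of \cite[Theorem~10]{KSO2019}, which identifies the component
of weight $-1$ with~$V$.

The proof in Section~\ref{sec:FFR} needs none of these tools. We take an
arbitrary envelope $P$ of $V$ and adjoin a variable $x$ with $x'=1$. The
twisting term then comes from the rule $(xu)'=xu'+u$, so there is no
representation identity to check. The weight grading is replaced by the
condition $Vu\subseteq V$ on $u\in P$. Two ingredients are taken from earlier
work: the use of a term $\lambda au$ to obtain faithfulness is due to
Kolesnikov \cite{Kol11}, and the passage to a quotient by the annihilator of
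$V$ comes from \cite{KKP}. When $P$ is the universal envelope, the module
obtained is that of \cite{KKP}; it is the argument that is new.

Section~\ref{sec:GD} contains the definitions concerning GD-superalgebras and
a short proof of the speciality theorem, and Section~\ref{sec:Conf} recalls
conformal superalgebras. The proof of the representation theorem uses only
the definitions and the two standard constructions of \cite{Xu2000} stated in
these sections.

The ground field $\Bbbk$ has characteristic zero. The parity of a homogeneous
element $a$ is written $|a|$, and formulas involving parities refer to
homogeneous elements.

\section{Gelfand--Dorfman superalgebras}\label{sec:GD}

A {\em Novikov superalgebra} is a superalgebra $(V,\circ)$ satisfying
\begin{gather*}
(a\circ b)\circ c-a\circ(b\circ c)
 =(-1)^{|a||b|}\big((b\circ a)\circ c-b\circ(a\circ c)\big),\\
(a\circ b)\circ c=(-1)^{|b||c|}(a\circ c)\circ b.
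\end{gather*}
It is a {\em GD-superalgebra} if it also has a Lie superbracket
$[\cdot,\cdot]$ such that
\[
[a\circ b,c]-a\circ[b,c]+[a,b]\circ c
+(-1)^{|a||b|}[b,a\circ c]-(-1)^{|b||c|}[a,c]\circ b=0.
\]

By a {\em differential Poisson superalgebra} we mean an associative
supercommutative algebra $P$ with a Lie superbracket $\{\cdot,\cdot\}$ that
obeys the Leibniz rule
\begin{equation}\label{eq:Leibniz}
\{a,bc\}=\{a,b\}c+(-1)^{|a||b|}b\{a,c\},
\end{equation}
and with an even map $d:a\mapsto a'$ that is a derivation of both operations.
By \cite[Theorem~3.2]{Xu2000}, the formulas
\[
a\circ b=ab',\qquad [a,b]=\{a,b\}
\]
make $P$ a GD-superalgebra, denoted $P^{(d)}$. A GD-superalgebra is
{\em special} if it embeds into some $P^{(d)}$; we then call $P$ its
{\em envelope}.

A Novikov superalgebra $V$ with the bracket
$[a,b]=a\circ b-(-1)^{|a||b|}b\circ a$ is a GD-superalgebra
\cite[Theorem~2.3]{Xu2000}, denoted $V^{(-)}$. To prove that it is special we
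start, as \cite{KKP} does, from the following embedding theorem. It is not
used in the proof of Theorem~\ref{thm:FFR}.

\begin{theorem}[{\cite[Theorem~3]{BCZ}, \cite[Theorem~3.8]{ZCB}}]\label{thm:embed}
Each Novikov superalgebra $V$ is a graded subspace of an associative
supercommutative algebra $A$ with an even derivation $\delta$ such that
$a\circ b=a\delta(b)$ for all $a,b\in V$.
\end{theorem}

The bracket $a\delta(b)-\delta(a)b$ on $A$ does not satisfy
\eqref{eq:Leibniz} in general. The classical remedy is Poissonization
(cf.~\cite{Lich}): one adjoins a variable and uses the bracket of two
commuting derivations. Brackets of this kind also occur in
\cite[Section~3]{Xu2000} and \cite{KS}. It remains to choose the
derivation~$d$.

\begin{lemma}\label{lem:Laurent}
Let $A$ be an associative supercommutative algebra with an even derivation
$\delta$, and let $s$ be an even variable. Extend $\delta$ to $A[s,s^{-1}]$
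by $\delta(s)=0$ and put $\sigma=\partial/\partial s$. Then $A[s,s^{-1}]$ is
a differential Poisson superalgebra with respect to
\[
\{f,g\}=\sigma(f)\delta(g)-\delta(f)\sigma(g),\qquad d=s^{-1}\delta .
\]
\end{lemma}

\begin{proof}
Super skew-symmetry and \eqref{eq:Leibniz} are immediate. Since $\sigma$ and
$\delta$ commute, they are derivations of the bracket. Hence the
supercommutator of the operators $X_f=\{f,\cdot\}=\sigma(f)\delta-\delta(f)\sigma$
is
\[
[X_f,X_g]=\big(\{f,\sigma g\}+\{\sigma f,g\}\big)\delta
 -\big(\{f,\delta g\}+\{\delta f,g\}\big)\sigma=X_{\{f,g\}},
\]
which is the Jacobi identity. The map $d$ is a derivation of the product, and
the relations $\delta d=d\delta$, $\sigma d=d\sigma-s^{-2}\delta$ give
\[
\{df,g\}+\{f,dg\}-d\{f,g\}
 =-s^{-2}\delta(f)\delta(g)+s^{-2}\delta(f)\delta(g)=0. \qedhere
\]
\end{proof}

\begin{theorem}[\cite{KKP}]\label{thm:special}
For every Novikov superalgebra $V$, the GD-superalgebra $V^{(-)}$ is special.
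\end{theorem}

\begin{proof}
Choose $A$ by Theorem~\ref{thm:embed} and apply Lemma~\ref{lem:Laurent}.
The map $a\mapsto sa$ embeds $V^{(-)}$ into $A[s,s^{-1}]^{(d)}$, because
\[
(sa)\,d(sb)=s(a\circ b),\qquad
\{sa,sb\}=s\big(a\delta(b)-\delta(a)b\big)=s[a,b]
\]
for $a,b\in V$.
\end{proof}

This argument involves no division by integers, so it is valid over any field
for which Theorem~\ref{thm:embed} holds. Evaluating the bracket on the
elements $d^m(sa)=s^{1-m}\delta^m(a)$ gives the formula that is taken as the
definition of the bracket in \cite[Section~2]{KKP}.

\section{Conformal superalgebras}\label{sec:Conf}

Put $H=\Bbbk[\partial]$. For $\mathbb Z_2$-graded $H$-modules $L$ and $M$, an
even linear map $L\otimes M\to M[\lambda]$,
$f\otimes m\mapsto f\oo\lambda m$, is {\em sesqui-linear} if
\[
(\partial f)\oo\lambda m=-\lambda(f\oo\lambda m),\qquad
f\oo\lambda(\partial m)=(\partial+\lambda)(f\oo\lambda m).
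\]

\begin{definition}[\cite{Kac1998}]
A {\em Lie conformal superalgebra} is a $\mathbb Z_2$-graded $H$-module $L$
with a sesqui-linear map $[\cdot\oo\lambda\cdot]:L\otimes L\to L[\lambda]$
such that
\begin{gather*}
[f\oo\lambda g]=-(-1)^{|f||g|}[g\oo{-\partial-\lambda}f],\\
[f\oo\lambda[g\oo\mu h]]-(-1)^{|f||g|}[g\oo\mu[f\oo\lambda h]]
 =[[f\oo\lambda g]\oo{\lambda+\mu}h].
\end{gather*}
A {\em representation} of $L$, or an {\em $L$-module}, is a
$\mathbb Z_2$-graded $H$-module $M$ with a sesqui-linear map
$L\otimes M\to M[\lambda]$ such that
\[
f\oo\lambda(g\oo\mu m)-(-1)^{|f||g|}g\oo\mu(f\oo\lambda m)
 =[f\oo\lambda g]\oo{\lambda+\mu}m .
\]
It is {\em finite} if $M$ is finitely generated over $H$, and {\em faithful}
if $f\oo\lambda M\ne0$ for all nonzero $f\in L$.
\end{definition}

A faithful representation on a free $H$-module of rank $p|q$ is the same as an
embedding of $L$ into the general Lie conformal superalgebra $\gc_{p|q}$.
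If $L$ is a subalgebra of a Lie conformal superalgebra $C$, then the bracket
of $C$ makes $C$ an $L$-module, which we call {\em regular}.

\begin{example}[{\cite[Theorem~2.2]{Xu2000}}]
For a GD-superalgebra $V$, the free module $L(V)=H\otimes V$ is a Lie
conformal superalgebra, called {\em quadratic}, with the bracket determined by
\[
[a\oo\lambda b]=[a,b]+(-1)^{|a||b|}(\partial+\lambda)(b\circ a)
 +\lambda(a\circ b),\qquad a,b\in V.
\]
For $V=P^{(d)}$ this reads
\begin{equation}\label{eq:bracket}
[a\oo\lambda b]=\{a,b\}+(\partial+\lambda)a'b+\lambda ab'.
\end{equation}
\end{example}

\section{Finite faithful representations}\label{sec:FFR}

Let $V$ be a special GD-superalgebra and let $P$ be any envelope of $V$.
We may assume that $P$ has a unit: otherwise, adjoin one and set $1'=0$,
$\{1,P\}=0$. Let $P[x]$ be the tensor product of $P$ and the differential
Poisson algebra $\Bbbk[x]$ with zero bracket and $x'=1$. Thus $x$ is even and
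\[
\{x^iu,x^jv\}=x^{i+j}\{u,v\},\qquad (x^iu)'=x^iu'+ix^{i-1}u,
\qquad u,v\in P.
\]
Since $L(V)$ is a subalgebra of $L(P[x]^{(d)})$, the space $H\otimes P[x]$ is
a regular $L(V)$-module. By \eqref{eq:bracket},
\begin{equation}\label{eq:action}
[a\oo\lambda xu]
 =x\big(\{a,u\}+(\partial+\lambda)a'u+\lambda au'\big)+\lambda au,
\qquad a\in V,\ u\in P.
\end{equation}
For $U=V$ and for $U=0$, define the graded spaces
\[
W(U)=\{u\in P\mid Vu\subseteq U\},\qquad
M(U)=H\otimes\big(U\oplus xW(U)\big).
\]

\begin{lemma}\label{lem:submodule}
Both $M(V)$ and $M(0)$ are $L(V)$-submodules of $H\otimes P[x]$.
\end{lemma}

\begin{proof}
Clearly $H\otimes U$ is a submodule. Let $a\in V$ and $u\in W(U)$, so that
$au\in U$. By \eqref{eq:action} and sesqui-linearity, it suffices to show that
$\{a,u\}$, $a'u$, and $au'$ belong to $W(U)$. For $b\in V$ we have $bu\in U$
and
\begin{align*}
(-1)^{|a||b|}\,b\{a,u\}&=[a,bu]-[a,b]u,\\
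b(a'u)&=(b\circ a)u,\\
(-1)^{|a||b|}\,b(au')&=a\circ(bu)-(a\circ b)u.
\end{align*}
These are, in turn, the Leibniz rule \eqref{eq:Leibniz}, associativity, and
the rule $(bu)'=b'u+bu'$ multiplied by $a$. Every term on the right lies
in~$U$.
\end{proof}

\begin{theorem}[\cite{KKP}]\label{thm:FFR}
If $V$ is a special GD-superalgebra of finite dimension $n$, then $L(V)$ has a
faithful representation on a free $H$-module of rank at most $n+n^2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:submodule},
\[
M=M(V)/M(0)=H\otimes\Big(V\oplus x\big(W(V)/W(0)\big)\Big)
\]
is an $L(V)$-module. Right multiplication defines a linear map
$W(V)\to\End V$ with kernel $W(0)$, so $M$ is free over $H$ of rank at most
$n+n^2$.

Since $1\in W(V)$, we have $x\in M(V)$. Let $f=\sum_i\partial^ia_i\in L(V)$,
where $a_i\in V$. By \eqref{eq:action}, the component of $[f\oo\lambda x]$ in
$(H\otimes V)[\lambda]$ is $\lambda\sum_i(-\lambda)^ia_i$. This component is
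unchanged modulo $M(0)$, and it vanishes only for $f=0$. Hence $M$ is
faithful.
\end{proof}

\begin{example}
Let $V\ne0$ be a finite-dimensional Lie superalgebra with zero Novikov
product, so that $L(V)$ is its current conformal superalgebra. Take
$P=\Bbbk1\oplus V$ with $VV=0$ and $d=0$. Then $W(V)=P$ and $W(0)=V$, and we
obtain the module $H\otimes(V\oplus\Bbbk x)$ with
\[
a\oo\lambda b=[a,b],\qquad a\oo\lambda x=\lambda a,\qquad a,b\in V
\]
(cf.~\cite{Kol11}).
\end{example}

Theorems~\ref{thm:special} and~\ref{thm:FFR} together give the last result of
\cite{KKP}.

\begin{corollary}
For every finite-dimensional Novikov superalgebra $V$, the Lie conformal
superalgebra $L(V^{(-)})$ has an FFR.
\end{corollary}

\end{document}
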